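\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\supp}{supp}

\title[Global existence for $s$-Schr\"odinger maps]{A short proof of global existence for the $s$-Schr\"odinger maps in $n\geq 3$}
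\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $s\in(1/2,1)$ the $s$-Schr\"odinger map equation
\[
\partial_t u=-u\wedge(-\Delta)^s u,\qquad u:\mathbb{R}^n\times\mathbb{R}\to\mathbb{S}^2,
\]
has a global solution whenever the initial map is regular and small in the critical Besov space. Dughayshim and Schikorra showed this for $n\geq5$. We give a short, self-contained proof, which works for all $n\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note concerns the Cauchy problem for maps $u:\R^n\times\R\to\Sph^2\subset\R^3$,
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u=-u\wedge\Ds u&\text{on }\R^n\times\R,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $\wedge$ is the cross product.

The case $s=1$ is that of Schr\"odinger maps. For data which are small in the critical Besov space, global solutions were constructed in $n\geq3$ by Ionescu--Kenig \cite{IK2} and Bejenaru \cite{Be08}; see \cite{Be26} for a recent alternative proof. The critical Sobolev space was reached in \cite{BIK} for $n\geq4$ and in \cite{BIKT} for $n\geq2$.

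The case $s=\frac12$ is that of half-wave maps \cite{KS,LS}. Here the corresponding Besov space result is due to Krieger--Sire \cite{KS} for $n\geq5$ and to Kiesenhofer--Krieger \cite{KK} for $n=4$.

For $s\in(1/2,1)$, global existence under a critical smallness condition was obtained recently by Dughayshim and Schikorra \cite[Theorem 1.1]{DS}. Our purpose is to give a short proof of their theorem, in the following somewhat stronger form.

\begin{theorem}\label{mainthm}
Let $n\geq3$, $s\in(1/2,1)$, $\sigma_0\geq\frac n2+10$ and $Q\in\Sph^2$. There is $\epsilon=\epsilon(n,s,\sigma_0)>0$ with the following property. If $u_0\in B^{\sigma_0}_Q$ and
\[
\|u_0\|_{\dot B^{n/2}_Q}\leq\epsilon,
\]
then \eqref{eq:main} has a solution $u\in C(\R,B^{\sigma_0}_Q)$, and
\[
\sup_{t\in\R}\|u(t)\|_{\dot B^\sigma_Q}\lesssim\|u_0\|_{\dot B^\sigma_Q}\qquad\text{for all }\sigma\in[\tfrac n2,\sigma_0].
\]
\end{theorem}

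In this statement, with $\Delta_k$ the Littlewood--Paley projections,
\[
\|u\|_{\dot B^\sigma_Q}:=\sum_{k\in\Z}2^{k\sigma}\|\Delta_k(u-Q)\|_{L^2(\R^n)},
\]
and $B^\sigma_Q$ is the set of maps $u:\R^n\to\Sph^2$ for which $u-Q$ lies in the inhomogeneous Besov space $B^\sigma_{2,1}=L^2\cap\dot B^\sigma_{2,1}$. The theorem in \cite{DS} assumes $n\geq5$ and $u_0\in B^{\sigma_0+1}_Q$, and asserts continuity in the homogeneous norm $\dot B^{\sigma_0}_Q$. It is thus contained in Theorem \ref{mainthm}. Neither statement addresses uniqueness.

Two works on this range of $s$ precede \cite{DS}. A scalar model equation was solved at critical regularity in \cite{DRS}, and local well-posedness of \eqref{eq:main} for small subcritical data was shown in \cite{Du}. The argument in \cite{DS} is, to our knowledge, the only earlier proof of the global result. It expresses $\nabla u$ in a Coulomb frame and uses resolution spaces with an $X^{s,b}$ component. This requires an algebra property for those spaces, a maximal estimate localized to frequency cubes, and a case-by-case analysis of seven trilinear operators.

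These steps can be avoided by three choices.
\begin{enumerate}
\item We do not differentiate the equation. The unknown is $E\cdot\Delta_ku$, where $E$ is a complexified orthonormal frame along $u$. For any frame, the constraint $|u|=1$ turns the nonlinearity into an exactly cubic expression in the differences $u(x+z)-u(x)$; see \eqref{eq:cubic}.
\item The frame is given by an explicit formula. We rotate a fixed frame on the sphere by an angle which is a paraproduct; see \eqref{eq:frame}. No elliptic equation is solved, so no negative power of $|\nabla|$ ever acts on a product.
\item All our space-time norms depend monotonically on $|f|$ and are translation invariant. Bounded factors can therefore be discarded, and no algebra property is needed.
\end{enumerate}

The tools have well-known origins. The lateral spaces $L^{p,q}_j$ below go back to Linares--Ponce \cite{LP} and were brought to Schr\"odinger maps in \cite{IK1,IK2}. That they suffice without any $X^{s,b}$ structure, once the gauge is well chosen, was shown for $s=1$ in \cite{BIKT}. From these papers we also take the idea of writing the Duhamel term as a superposition of free waves cut off to half-spaces. Fractional versions of the smoothing and maximal estimates appear in \cite{DRS,Du}. Our frame is a variant of Tao's microlocal gauge \cite{Tao01}, in which Littlewood--Paley pieces of the map are likewise the unknowns. It can also be seen as his caloric gauge \cite{Tao04,BIKT} with linear smoothing in place of the heat flow, and it is estimated in the spirit of Bony's paralinearization \cite{Bony}. The identity $u(x)\cdot u(x')=1-\frac12|u(x)-u(x')|^2$ is exploited in \cite{DS} as well, for the frame vectors. Our short time existence proof follows the tangential--normal splitting of \cite[Appendices B and C]{DS}. No result of these papers is used in the proof, which relies only on textbook analysis.

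\subsection*{Outline}
Section \ref{s:resolution} introduces the norms and proves the one linear estimate that we need. In Section \ref{s:reduction} we define the frame and derive a scalar equation, whose right-hand side is estimated in Section \ref{s:nonlinear}. Theorem \ref{mainthm} then follows in Section \ref{s:proof} from a continuity argument. Appendix \ref{s:shorttime} supplies the local solutions. Rotating the target, we assume throughout that $Q=(0,0,1)$.

\section{Resolution spaces}\label{s:resolution}
\subsection*{Notation}
We always have $n\geq3$ and $s\in(1/2,1)$. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\leq CB$, where $C$ depends only on $n$, $s$ and fixed cutoff functions. In particular $C$ never depends on the time interval. The dot product on $\C^3$ is bilinear, without conjugation. We write
\[
\cL:=\ii\partial_t-\Ds,\qquad\delta_yf(x):=f(x+y)-f(x),\qquad d\nu(y):=c_{n,s}|y|^{-n-2s}\,dy,
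\]
where $c_{n,s}>0$ is chosen so that $\Ds f=-\pv\int\delta_yf\,d\nu(y)$ for $f\in C^2_b(\R^n)$. This formula gives the product rule
\begin{equation}\label{eq:product}
\cL(f\cdot g)=f\cdot\cL g+g\cdot\cL f+\int\delta_yf\cdot\delta_yg\,d\nu(y).
\end{equation}
With Taylor's theorem it also gives the chain rules
\begin{equation}\label{eq:chain}
\delta_y\Phi(f)=D\Phi(f)\,\delta_yf+O(|\delta_yf|^2),\qquad
\cL\,\Phi(f)=D\Phi(f)\,\cL f+O\Big(\int|\delta_yf|^2\,d\nu(y)\Big).
\end{equation}
Here $f$ takes values in a convex subset of a real vector space, on which $D^2\Phi=O(1)$, and $D\Phi(f)$ is extended complex linearly. Finally we set $\mu(y):=\min\{|y|,|y|^{1/2}\}$. Because $1<2s<2$,
\begin{equation}\label{eq:mu}
\int\mu(2^ky)^2\,d\nu(y)=C\,2^{2sk}\qquad\text{with }C<\infty.
\end{equation}

\subsection*{Frequency projections}
Fix a smooth radial $\varphi_0:\R^n\to[0,1]$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Let $\Delta_{\leq k}$ be the multiplier in $x$ with symbol $\varphi_0(2^{-k}\xi)$, and let $\Delta_k:=\Delta_{\leq k}-\Delta_{\leq k-1}$. Then
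\[
\Delta_0f(x)=\int\phi(z)f(x+z)\,dz,
\]
where $\phi$ is a real, even Schwartz function and $\hat\phi(\xi)=0$ for $|\xi|\leq\frac12$.

\subsection{Definition of the spaces}
We consider functions on $\R^n\times[0,T]$. For $1\leq j\leq n$ let $x'$ denote the spatial variables other than $x_j$, and put $L^{p,q}_j:=L^p_{x_j}L^q_{x',t}$. Define
\[
\|f\|_M:=\max_j\|f\|_{L^{2,\infty}_j},\qquad\|f\|_W:=\max_j\|f\|_{L^{1,\infty}_j},\qquad\|f\|_N:=\max_j\|f\|_{L^{1,2}_j},
\]
\[
\|f\|_S:=\sup\big\{\|fg\|_{L^2_{x,t}}:\|g\|_M\leq1\big\}.
\]
Thus $M$ is the maximal norm, $W$ measures potentials and $N$ measures right-hand sides. The norm $S$ is a local smoothing norm without a preferred direction: by H\"older's inequality, $\|f\|_S\leq\|f\|_{L^{\infty,2}_j}$ for every $j$. Solutions at frequency $2^k$ are measured in
\[
\|f\|_{X_k}:=\|f\|_{L^\infty_tL^2_x}+2^{k(s-\frac12)}\|f\|_S+2^{-k\frac{n-1}2}\|f\|_M.
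\]

We will constantly use the inequalities
\begin{equation}\label{eq:holder}
\begin{aligned}
\|fg\|_W&\leq\|f\|_M\|g\|_M,&\qquad\|fg\|_{L^2_{x,t}}&\leq\|f\|_M\|g\|_S,\\
\|fg\|_N&\leq\|f\|_M\|g\|_{L^2_{x,t}},&\qquad\|fg\|_N&\leq\|f\|_W\|g\|_S.
\end{aligned}
\end{equation}
The first three are immediate, and the last follows on writing $|f|=|f|^{1/2}|f|^{1/2}$.

Let $Z$ be any of the norms above, or $L^\infty_{x,t}$. It is monotone in $|f|$, invariant under translations in $x$, and satisfies Minkowski's inequality for sums and integrals. Convolution in $x$ with an integrable kernel is therefore bounded on $Z$. In particular,
\begin{equation}\label{eq:bernstein}
\|\delta_y\Delta_kf\|_Z\lesssim\min\{1,2^k|y|\}\,\|\Delta_kf\|_Z,\qquad\|\Ds\Delta_kf\|_Z\lesssim2^{2sk}\|\Delta_kf\|_Z.
\end{equation}

\subsection{Linear estimates}
\begin{proposition}\label{pr:linear}
Let $P$ be a multiplier with symbol $\chi\in C_c^\infty(\R^n\setminus\{0\})$. Then every $\psi\in C([0,T],H^2)\cap C^1([0,T],L^2)$ satisfies
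\[
\|P\psi\|_{X_0}\lesssim\|\psi(0)\|_{L^2}+\|\cL\psi\|_N.
\]
\end{proposition}
\begin{proof}
After a partition of unity, and after permuting and reflecting coordinates, we may assume that $\xi_1>0$ on $\supp\chi$. We write $x=(x_1,x')$ and estimate in the norm
\[
\|f\|_Y:=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^{\infty,2}_1}+\|f\|_M,
\]
taken over all of $\R^{n+1}$, which dominates $\|f\|_{X_0}$. The free evolution $Ug:=e^{-\ii t\Ds}Pg$ has the kernel
\[
G(x,t)=(2\pi)^{-n}\int e^{\ii(x\cdot\xi-t|\xi|^{2s})}\chi(\xi)\,d\xi.
\]
As $2s\neq1$, the graph of $|\xi|^{2s}$ has nonzero Gaussian curvature. The decay estimate for Fourier transforms of smooth compactly supported measures on such hypersurfaces \cite[Chapter VIII, Theorem 1]{Stein} reads
\begin{equation}\label{eq:decay}
|G(x,t)|\lesssim(1+|x|+|t|)^{-n/2}.
\end{equation}
If $x_1t\leq0$, the gradient $x-2st|\xi|^{2s-2}\xi$ of the phase has first component of size $\gtrsim|t|$, and hence has length $\gtrsim|x|+|t|$. Integrating by parts,
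\begin{equation}\label{eq:rapid}
|G(x,t)|\lesssim\kappa(x,t):=(1+|x|+|t|)^{-n-2}\qquad\text{if }x_1t\leq0.
\end{equation}

\textbf{Step 1: free waves.} We claim that
\begin{equation}\label{eq:free}
\|Ug\|_Y\lesssim\|g\|_{L^2}.
\end{equation}
The bound in $L^\infty_tL^2_x$ is clear. The change of variables $\xi\mapsto(\xi',|\xi|^{2s})$ is injective on $\{\xi_1>0\}$, with Jacobian comparable to $1$ on $\supp\chi$. So Plancherel's theorem in $(x',t)$ gives the bound in $L^{\infty,2}_1$. Next, $UU^*$ is the space-time convolution with a kernel of the same form as $G$. By \eqref{eq:decay} this kernel is $O((1+|x_j|)^{-n/2})$, which is integrable in $x_j$ because $n\geq3$. Young's inequality gives $\|U^*F\|_{L^2}^2=\langle UU^*F,F\rangle\lesssim\|F\|_{L^{2,1}_j}^2$, and the bound in $M$ follows by duality.

\textbf{Step 2: the Duhamel term.} Let $F:=\cL\psi$, extended by zero outside $[0,T]$. For $0\leq t\leq T$ we have
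\[
P\psi=U\psi(0)-\ii(\ind_{t>0}G)*F,
\]
with convolution in $(x,t)$. It remains to show $\|(\ind_{t>0}G)*F\|_Y\lesssim\|F\|_{L^{1,2}_1}$, and for this we may assume by density that $F$ has compact support. By \eqref{eq:rapid},
\[
\ind_{t>0}G=\ind_{x_1>0}G+O(\kappa).
\]
The function $\kappa$ lies in every mixed Lebesgue space, and $\kappa\lesssim\kappa*\kappa$. Hence Young's inequality, used twice, bounds the contribution of the error by
\[
\big\|\kappa*\kappa*|F|\big\|_Y\lesssim\big\|\kappa*|F|\big\|_{L^2_{x,t}}\lesssim\|F\|_{L^{1,2}_1}.
\]
The main term equals
\[
(\ind_{x_1>0}G)*F=\int_\R\ind_{x_1>y_1}\,Ug_{y_1}\,dy_1,\qquad
\hat g_{y_1}(\xi):=\ind_{\supp\chi}(\xi)\int e^{-\ii(y\cdot\xi-t|\xi|^{2s})}F(y,t)\,dy'\,dt.
\]
The change of variables from Step 1 and Plancherel's theorem give $\|g_{y_1}\|_{L^2}\lesssim\|F(y_1,\cdot)\|_{L^2_{y',t}}$. Since $Y$ is monotone, the cutoff $\ind_{x_1>y_1}$ can be dropped, and we conclude by Minkowski's inequality and \eqref{eq:free}.
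\end{proof}

\section{Reduction to a modified Schr\"odinger equation}\label{s:reduction}
Fix the integer $m:=\lfloor n/2\rfloor+10$, and note that $m\leq\sigma_0$.

\begin{definition}
A solution $u:\R^n\times[0,T]\to\Sph^2$ of \eqref{eq:main} is called \emph{regular} if $u-Q\in C^1([0,T],H^{m-3})$ and $\sup_t\|u(t)-Q\|_{H^m}<\infty$. For such a solution we write
\[
v_k:=\Delta_ku,\qquad u_{\leq k}:=\Delta_{\leq k}u=Q+\sum_{j\leq k}v_j,\qquad u_{>k}:=\sum_{j>k}v_j,\qquad a_k:=\|v_k\|_{X_k}.
\]
\end{definition}

In this section and the next, $u$ is a regular solution with
\begin{equation}\label{eq:boot}
\sum_{k\in\Z}2^{kn/2}a_k\leq\eta,
\end{equation}
where $\eta\leq1$ is small in terms of $n$ and $s$. By Bernstein's inequality and the definition of $X_k$,
\begin{equation}\label{eq:small}
\sum_k\|v_k\|_{L^\infty_{x,t}}\lesssim\eta,\qquad\sum_k2^{k/2}\|v_k\|_M\leq\eta,\qquad\|u_{>k}\|_M\leq\eta\,2^{-k/2}.
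\end{equation}
In particular $u$ and all $u_{\leq k}$ take values in the ball $\{p\in\R^3:|p-Q|\leq\frac12\}$.

On this ball fix smooth vector fields $e_1,e_2$ such that $(e_1(p),e_2(p),p/|p|)$ is a positively oriented orthonormal basis. Let $\ee:=e_1+\ii e_2$, and define $\omega(p)\in\R^3$ by $\omega(p)\cdot w:=e_2(p)\cdot De_1(p)w$. Differentiating the orthonormality relations, we find
\begin{equation}\label{eq:De}
D\ee(p)w=-(\ee(p)\cdot w)\,p-\ii(\omega(p)\cdot w)\,\ee(p)\qquad\text{for }|p|=1,\ w\in\R^3.
\end{equation}
Our frame is
\begin{equation}\label{eq:frame}
E:=e^{\ii\theta}\ee(u),\qquad\text{where}\quad\theta:=\sum_{k\in\Z}\theta_k,\quad\theta_k:=\omega_k\cdot v_k,\quad\omega_k:=\omega(u_{\leq k}).
\end{equation}
The angle $\theta$ is a Riemann sum for the integral of the connection form $\omega$ along the polygon with vertices $u_{\leq k}$. So $E$ imitates the parallel transport of $\ee(Q)$ from $Q$ to $u$ through the scales.

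As $u$ is regular, the series for $\theta$ converges uniformly, together with two derivatives in $x$ or one in $t$. This justifies all termwise computations below. By \eqref{eq:small},
\begin{equation}\label{eq:Eclose}
|E-\ee(Q)|\lesssim\eta.
\end{equation}
Computing in the basis $(e_1(u),e_2(u),u)$, we also have
\begin{equation}\label{eq:wedge}
E\cdot u=0,\qquad E\cdot(w\wedge w')=\ii(u\cdot w)(E\cdot w')-\ii(u\cdot w')(E\cdot w)\qquad\text{for }w,w'\in\R^3.
\end{equation}

By scaling it will be enough to study frequency one, so we set
\[
v:=v_0=\Delta_0u,\qquad\psi:=E\cdot v,\qquad r_y:=\delta_yE+(E\cdot\delta_yu)\,u.
\]
The equation for $\psi$ contains a single trilinear operator. Given bounded Lipschitz maps $f_1,f_2,f_3:\R^n\to\R^3$, abbreviate $d_i:=\delta_zf_i(x)$ and $d_i':=\delta_{z+y}f_i(x)$, and define
\begin{equation}\label{eq:T}
\begin{split}
\cT(f_1,f_2,f_3)(x)&:=\iint\delta_y\phi(z)\,J(x,y,z)\,dz\,d\nu(y),\\
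J&:=\tfrac14\big((d_2'+d_2)\cdot(d_3'-d_3)\big)\,d_1-\tfrac14(d_1\cdot d_2)(d_3'-d_3)+\tfrac12(d_1\cdot d_2)\,\delta_{-y}f_3(x).
\end{split}
\end{equation}
Note that $d_3'-d_3=\delta_yf_3(x+z)$. The integral converges absolutely, since $J$ and $\|\delta_y\phi\|_{L^1}$ are both bounded by a multiple of $\min\{1,|y|\}$.

\begin{proposition}\label{pr:modified}
We have $E\cdot\cL u=0$ and
\begin{equation}\label{eq:modified}
\cL\psi=E\cdot\cT(u,u,u)+v\cdot\cL E+\int r_y\cdot\delta_yv\,d\nu(y).
\end{equation}
\end{proposition}
\begin{proof}
Fix $(x,t)$ and write $d:=\delta_zu(x)$, $d':=\delta_{z+y}u(x)$. Equation \eqref{eq:main} at the point $x+z$ says that
\[
\cL u(x+z)=\pv\int\big(\ii\,u(x+z)\wedge u(x+z+y)+d'-d\big)\,d\nu(y).
\]
Since $|u|=1$ and $E\cdot u=0$,
\begin{equation}\label{eq:sphere}
u(x)\cdot u(x+z)=1-\tfrac12|d|^2,\qquad E(x)\cdot u(x+z)=E(x)\cdot d,
\end{equation}
and likewise at $x+z+y$ with $d'$ in place of $d$. We take the product with $E(x)$ and use \eqref{eq:wedge}. The linear terms cancel, leaving
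\begin{equation}\label{eq:cubic}
E(x)\cdot\cL u(x+z)=-\frac12\,\pv\int E(x)\cdot\big(|d'|^2d-|d|^2d'\big)\,d\nu(y).
\end{equation}
For $z=0$ we have $d=0$, which proves $E\cdot\cL u=0$.

Now integrate \eqref{eq:cubic} against $\phi(z)\,dz$. The substitution $(z,y)\mapsto(z+y,-y)$ preserves the measure and the regions $\{|y|>\rho\}$ which define the principal value, and it exchanges $d$ and $d'$. Averaging the integral with its transform, we obtain
\[
E\cdot\cL v=\frac14\,E\cdot\iint\delta_y\phi(z)\big(|d'|^2d-|d|^2d'\big)\,dz\,d\nu(y).
\]
This accounts for the first two terms of $J$. Next, $\delta_yv(x)=\int\delta_{-y}\phi(z)\,u(x+z)\,dz$ and $\int\delta_{-y}\phi=0$. By \eqref{eq:sphere} we get $u\cdot\delta_yv=-\frac12\int\delta_{-y}\phi(z)|d|^2\,dz$, and therefore
\[
\int\delta_yE\cdot\delta_yv\,d\nu(y)=\int r_y\cdot\delta_yv\,d\nu(y)+\frac12\,E\cdot\iint\delta_{-y}\phi(z)\,|d|^2\,\delta_yu(x)\,dz\,d\nu(y).
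\]
Replacing $y$ by $-y$ in the last integral produces the third term of $J$. Now \eqref{eq:modified} is the product rule \eqref{eq:product} for $E\cdot v$.
\end{proof}

\section{Nonlinear estimates}\label{s:nonlinear}
We split $u=\ell+h$ with $\ell:=u_{\leq-4}$ and $h:=u_{>-4}$. The spatial frequencies of $\ell$ satisfy $|\xi|\leq\frac18$. All terms in \eqref{eq:modified} will be bounded by means of
\[
b:=\sum_{k\geq-3}2^{k\frac{n-1}2}a_k.
\]
Since $s<1\leq\frac{n-1}2$, the definition of $X_k$ gives
\begin{equation}\label{eq:b}
\|h\|_{X_0}+\sum_{k\geq-3}2^{k(2s-\frac12)}\|v_k\|_S\lesssim b.
\end{equation}
Moreover $|y|\min\{1,2^k|y|\}=2^{-k}\mu(2^ky)^2$. So by \eqref{eq:bernstein} and \eqref{eq:mu},
\begin{equation}\label{eq:b2}
\sum_{k\geq-3}\int|y|\,\|\delta_yv_k\|_S\,d\nu(y)\lesssim\sum_{k\geq-3}2^{k(2s-1)}\|v_k\|_S\lesssim b.
\end{equation}

\subsection{Estimates for the dyadic pieces}
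\begin{lemma}\label{la:pieces}
Let $\beta_{k,y}:=|\delta_yv_k|+|\delta_y\theta_k|$. For $k\in\Z$, $y\in\R^n$ and $Z\in\{M,S\}$ we have
\begin{align}
\|\beta_{k,y}\|_Z&\lesssim\mu(2^ky)\|v_k\|_Z,\label{eq:beta}\\
\sum_{j\leq k}\|\beta_{j,y}\|_M&\lesssim\eta\,2^{-k/2}\mu(2^ky)\leq\eta|y|^{1/2},\label{eq:betasum}\\
\|\cL v_k\|_M+\|\cL\omega_k\|_M&\lesssim\eta\,2^{k(2s-\frac12)}.\label{eq:Lpieces}
\end{align}
\end{lemma}
\begin{proof}
Note that $\min\{1,2^k|y|\}\leq\mu(2^ky)$. By \eqref{eq:bernstein} and \eqref{eq:small},
\begin{equation}\label{eq:omega}
|\delta_y\omega_k|\lesssim|\delta_yu_{\leq k}|\lesssim\mu(2^ky).
\end{equation}
Thus \eqref{eq:beta} follows from \eqref{eq:bernstein} and the identity
\begin{equation}\label{eq:dtheta}
\delta_y\theta_k=\omega_k\cdot\delta_yv_k+\delta_y\omega_k\cdot v_k(\cdot+y).
\end{equation}
The quantity $2^{-j/2}\mu(2^jy)=\min\{2^{j/2}|y|,|y|^{1/2}\}$ is nondecreasing in $j$. Hence \eqref{eq:beta} and \eqref{eq:small} give \eqref{eq:betasum}.

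For \eqref{eq:Lpieces} we first show that
\begin{equation}\label{eq:Llow}
\|\cL u_{\leq k}\|_M\lesssim\eta\,2^{k(2s-\frac12)}.
\end{equation}
The term $\Ds u_{\leq k}$ obeys this bound by \eqref{eq:bernstein} and \eqref{eq:small}. For the time derivative, \eqref{eq:main} gives
\[
\partial_tu_{\leq k}=-\sum_{j\in\Z}F_j,\qquad F_j:=\Delta_{\leq k}\big(u\wedge\Ds v_j\big).
\]
The terms with $j\leq k+3$ are acceptable because $\|F_j\|_M\lesssim2^{2sj}\|v_j\|_M$. If $j>k+3$, then $u_{\leq j-3}\wedge\Ds v_j$ has frequencies $|\xi|\geq2^{j-2}>2^{k+1}$, so in $F_j$ we may replace $u$ by $u_{>j-3}$. Placing both factors in $M$, or both in $L^\infty_tL^2_x$, we find
\[
\|F_j\|_W\lesssim\eta^22^{j(2s-1)},\qquad\|F_j\|_{L^\infty_{x,t}}\lesssim\eta^22^{kn}2^{j(2s-n)}.
\]
Consequently $\|F_j\|_M\leq\|F_j\|_W^{1/2}\|F_j\|_{L^\infty_{x,t}}^{1/2}\lesssim\eta^22^{kn/2}2^{j(2s-\frac{n+1}2)}$. As $2s<2\leq\frac{n+1}2$, we can sum over $j>k+3$, and \eqref{eq:Llow} follows.

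Since $v_k=u_{\leq k}-u_{\leq k-1}$, this bounds $\cL v_k$. Finally, by \eqref{eq:chain}, \eqref{eq:omega}, \eqref{eq:betasum} and \eqref{eq:mu},
\[
\|\cL\omega_k\|_M\lesssim\|\cL u_{\leq k}\|_M+\int\mu(2^ky)\|\delta_yu_{\leq k}\|_M\,d\nu(y)\lesssim\eta\,2^{k(2s-\frac12)}.\qedhere
\]
\end{proof}

\subsection{Estimates for the frame}
The choice of $\theta$ matters only in the next proposition.

\begin{proposition}\label{pr:frame}
We have $\|r_y\|_W\lesssim\eta^2|y|$ for all $y\in\R^n$, and $\|v\cdot\cL E\|_N\lesssim\eta^2b$.
\end{proposition}
\begin{proof}
Write $E=\Phi(u,\theta)$ with $\Phi(p,\vartheta):=e^{\ii\vartheta}\ee(p)$. By \eqref{eq:De},
\[
D\Phi(u,\theta)(w,\vartheta)=-(E\cdot w)\,u+\ii\big(\vartheta-\omega(u)\cdot w\big)E.
\]
We insert this into the chain rules \eqref{eq:chain} and recall that $E\cdot\cL u=0$. The result is
\begin{align}
|r_y|&\lesssim\sum_k\big|\delta_y\theta_k-\omega(u)\cdot\delta_yv_k\big|+\Big(\sum_k\beta_{k,y}\Big)^2,\label{eq:r}\\
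|\cL E|&\lesssim\sum_k\big|\cL\theta_k-\omega(u)\cdot\cL v_k\big|+\int\Big(\sum_k\beta_{k,y}\Big)^2d\nu(y).\label{eq:LE}
\end{align}
In both sums we will use that $|\omega_k-\omega(u)|\lesssim|u_{>k}|$.

\underline{Estimate for $r_y$.} By \eqref{eq:dtheta}, \eqref{eq:small} and Lemma \ref{la:pieces},
\[
\begin{split}
\|\delta_y\theta_k-\omega(u)\cdot\delta_yv_k\|_W&\lesssim\|u_{>k}\|_M\|\delta_yv_k\|_M+\|\delta_yu_{\leq k}\|_M\|v_k\|_M\\
&\lesssim\eta\,2^{-k/2}\mu(2^ky)\|v_k\|_M\leq\eta|y|\,2^{k/2}\|v_k\|_M.
\end{split}
\]
By \eqref{eq:small} the sum over $k$ is $O(\eta^2|y|)$. The last term in \eqref{eq:r} obeys the same bound in $W$, by \eqref{eq:betasum}.

\underline{Estimate for $v\cdot\cL E$.} The product rule \eqref{eq:product} gives
\[
\cL\theta_k-\omega(u)\cdot\cL v_k=(\omega_k-\omega(u))\cdot\cL v_k+v_k\cdot\cL\omega_k+\int\delta_yv_k\cdot\delta_y\omega_k\,d\nu(y).
\]
Also $|\delta_y\omega_k|\lesssim\sum_{j\leq k}\beta_{j,y}$ and $(\sum_k\beta_{k,y})^2\leq2\sum_k\beta_{k,y}\sum_{j\leq k}\beta_{j,y}$. Hence \eqref{eq:LE} becomes
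\[
|\cL E|\lesssim\sum_kV_k,\qquad V_k:=|u_{>k}|\,|\cL v_k|+|v_k|\,|\cL\omega_k|+\int\beta_{k,y}\sum_{j\leq k}\beta_{j,y}\,d\nu(y).
\]
In each of the three products we place the second factor in $M$, and the first either in $M$ or in $S$. Lemma \ref{la:pieces} and \eqref{eq:mu} then yield
\[
\|V_k\|_W\lesssim\eta\,2^{k(2s-\frac12)}\sum_{j\geq k}\|v_j\|_M\leq\eta^22^{k(2s-1)},\qquad
\|V_k\|_{L^2_{x,t}}\lesssim\eta\,2^{k(2s-\frac12)}\sum_{j\geq k}\|v_j\|_S.
\]
We use the first bound for $k\leq0$, where it is summable since $2s>1$, and the second for $k>0$. With \eqref{eq:holder}, \eqref{eq:b} and $\|v\|_M\leq\eta$ we arrive at
\[
\|v\cdot\cL E\|_N\lesssim\|v\|_S\sum_{k\leq0}\|V_k\|_W+\|v\|_M\sum_{k>0}\|V_k\|_{L^2_{x,t}}\lesssim\eta^2\sum_{j\geq0}2^{j(2s-\frac12)}\|v_j\|_S\lesssim\eta^2b.\qedhere
\]
\end{proof}

\subsection{Estimate for the trilinear term}
\begin{proposition}\label{pr:trilinear}
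We have $\|\cT(u,u,u)\|_N\lesssim\eta^2b$.
\end{proposition}
\begin{proof}
If $f_1=f_2=f_3=\ell$, then $z\mapsto J(x,y,z)$ is a bounded function with frequencies in $\{|\xi|\leq\frac38\}$. The Fourier transform of $\delta_y\phi$ vanishes on $\{|\xi|\leq\frac12\}$. Thus $\cT(\ell,\ell,\ell)=0$, and
\[
\cT(u,u,u)=\cT(u,u,h)+\cT(u,h,\ell)+\cT(h,\ell,\ell).
\]
In each term we take the $N$-norm inside the integral \eqref{eq:T}. We place the difference of $h$ in $S$ and the other two differences in $M$, which is allowed by \eqref{eq:holder}. From \eqref{eq:betasum} we know that
\[
\|\delta_zf\|_M+\|\delta_{z+y}f\|_M\lesssim\eta(|y|+|z|)^{1/2}\quad\text{for }f\in\{u,\ell\},\qquad\|\delta_{\pm y}\ell\|_M\lesssim\eta\,\mu(y).
\]
Since $\phi$ is a Schwartz function, treating $|y|\leq1$ and $|y|>1$ separately gives
\[
\int|\delta_y\phi(z)|\,(|y|+|z|)\,dz\lesssim|y|,\qquad\int|\delta_y\phi(z)|\,(|y|+|z|)^{1/2}\,dz\lesssim\mu(y).
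\]
By translation invariance of the norms we obtain
\[
\begin{split}
\|\cT(u,u,h)\|_N&\lesssim\eta^2\int|y|\,\|\delta_yh\|_S\,d\nu(y),\\
\|\cT(u,h,\ell)\|_N+\|\cT(h,\ell,\ell)\|_N&\lesssim\eta^2\|h\|_S\int\mu(y)^2\,d\nu(y).
\end{split}
\]
Both right-hand sides are $O(\eta^2b)$, by \eqref{eq:b2}, \eqref{eq:b} and \eqref{eq:mu}.
\end{proof}

\begin{corollary}\label{co:nonlinear}
We have $\|\cL\psi\|_N\lesssim\eta^2b$.
\end{corollary}
\begin{proof}
Since $E$ is bounded, Propositions \ref{pr:trilinear} and \ref{pr:frame} cover the first two terms in \eqref{eq:modified}. The $N$-norm of the third is at most $\int\|r_y\|_W\|\delta_yv\|_S\,d\nu(y)$, which is $O(\eta^2b)$ by Proposition \ref{pr:frame} and \eqref{eq:b2}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{s:proof}
We first return from $\psi$ to $u$.

\begin{lemma}\label{la:dyadic}
Let $u$ be a regular solution satisfying \eqref{eq:boot}, with $\eta$ small. Then
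\begin{equation}\label{eq:dyadic}
a_k\lesssim\|\Delta_ku_0\|_{L^2}+\eta\sum_{j\geq k-3}2^{(j-k)\frac{n-1}2}a_j\qquad\text{for all }k\in\Z.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $f(x,t)$ by $f(\lambda x,\lambda^{2s}t)$, and rescaling the time interval accordingly, multiplies the norms $L^\infty_tL^2_x$, $M$ and $S$ by $\lambda^{-n/2}$, $\lambda^{-1/2}$ and $\lambda^{-\frac n2-s+\frac12}$, respectively. Hence $u(2^{-k}x,2^{-2sk}t)$ is a regular solution whose $j$-th piece has $X_j$-norm $2^{kn/2}a_{j+k}$. It again satisfies \eqref{eq:boot}, so we may assume $k=0$.

Let $P$ be as in Proposition \ref{pr:linear}, with $P\Delta_0=\Delta_0$. Then
\[
\ee(Q)\cdot v=P\psi+P\big((\ee(Q)-E)\cdot v\big).
\]
Proposition \ref{pr:linear}, Corollary \ref{co:nonlinear} and \eqref{eq:Eclose} give $\|\ee(Q)\cdot v\|_{X_0}\lesssim\|\Delta_0u_0\|_{L^2}+\eta b$. For the remaining component we use $Q\cdot u=1-\frac12|u-Q|^2$ and $\Delta_0(|\ell-Q|^2)=0$, which imply
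\[
Q\cdot v=-\tfrac12\Delta_0\big(h\cdot(u+\ell-2Q)\big).
\]
By \eqref{eq:small} and \eqref{eq:b} it follows that $\|Q\cdot v\|_{X_0}\lesssim\eta\|h\|_{X_0}\lesssim\eta b$. Since $v$ is real, $|v|\leq|\ee(Q)\cdot v|+|Q\cdot v|$. Altogether $a_0\lesssim\|\Delta_0u_0\|_{L^2}+\eta b$, which is \eqref{eq:dyadic} for $k=0$.
\end{proof}

\begin{proposition}\label{pr:apriori}
There is $\epsilon=\epsilon(n,s,\sigma_0)>0$ such that the following holds. If $u$ is a regular solution on any interval $[0,T]$, with $u_0\in B^{\sigma_0}_Q$ and $\|u_0\|_{\dot B^{n/2}_Q}\leq\epsilon$, then
\begin{equation}\label{eq:apriori}
\sum_{k\in\Z}2^{k\sigma}a_k\lesssim\|u_0\|_{\dot B^\sigma_Q}\qquad\text{for all }\sigma\in[\tfrac n2,\sigma_0].
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1: \eqref{eq:boot} implies \eqref{eq:apriori}, if $\eta=\eta(n,s,\sigma_0)$ is small.} For $K\in\N$ consider the weights
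\[
\gamma_k:=2^{kn/2}\,2^{(\sigma-\frac n2)\min\{k,K\}}\leq2^{k\sigma}.
\]
By \eqref{eq:boot} the sum $\sum_k\gamma_ka_k$ is finite. For $k\leq j+3$ we have $\gamma_k\leq2^{3\sigma_0}2^{(k-j)n/2}\gamma_j$. Multiplying \eqref{eq:dyadic} by $\gamma_k$ and summing, we get
\[
\sum_k\gamma_ka_k\lesssim\|u_0\|_{\dot B^\sigma_Q}+2^{3\sigma_0}\eta\sum_j\gamma_ja_j\sum_{k\leq j+3}2^{(k-j)/2}.
\]
We fix $\eta$ so small that the last term can be absorbed, and let $K\to\infty$.

\textbf{Step 2: \eqref{eq:boot} holds if $\epsilon$ is small.} Let $a_k(T')$ be the $X_k$-norm of $v_k$ on $[0,T']$, and let $A(T'):=\sum_k2^{kn/2}a_k(T')$. For $T'=0$, the suprema in time are understood as values at $t=0$, and the $S$-norm is zero. If $f:\R^n\to\R^3$ has frequencies $|\xi|\leq2^{k+1}$, then Bernstein's inequality in $x'$ and in $x_j$, respectively, gives
\[
\|f\|_{L^2_{x_j}L^\infty_{x'}}\lesssim2^{k\frac{n-1}2}\|f\|_{L^2},\qquad\|f\|_{L^\infty_{x_j}L^2_{x'}}\lesssim2^{k/2}\|f\|_{L^2}.
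\]
In particular $A(0)\lesssim\epsilon$. Moreover, for $0\leq T'<T'+\tau\leq T$,
\[
0\leq a_k(T'+\tau)-a_k(T')\lesssim\tau\|\partial_tv_k\|_{L^\infty_tL^2_x}+\tau^{1/2}2^{ks}\|v_k\|_{L^\infty_tL^2_x}.
\]
Indeed, for the norms $L^\infty_tL^2_x$ and $M$ we use that $|v_k(t)|\leq|v_k(T')|+\int_{T'}^{T'+\tau}|\partial_tv_k|$ for $t\in[T',T'+\tau]$. The $S$-norm increases by at most the $L^{\infty,2}_1$-norm on $[T',T'+\tau]$. Since $u$ is regular, these bounds are summable against $2^{kn/2}$. So $A$ is finite and continuous on $[0,T]$.

By Step 1 with $\sigma=\frac n2$, the inequality $A(T')\leq\eta$ implies $A(T')\lesssim\epsilon$. If $\epsilon$ is small compared with $\eta$, then $A(0)<\eta$ and $A$ never takes the value $\eta$. Hence $A(T)<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $\epsilon$ from Proposition \ref{pr:apriori}, and let $u$ be a regular solution on $[0,T]$ with initial value $u_0$. With $w:=u-Q$ we have
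\[
\frac12\frac d{dt}\|w\|_{L^2}^2=-\int w\cdot\big(Q\wedge\Ds w\big)\,dx=-\int(-\Delta)^{s/2}w\cdot\big(Q\wedge(-\Delta)^{s/2}w\big)\,dx=0.
\]
Together with \eqref{eq:apriori} for $\sigma=m$ this gives
\[
\sup_{0\leq t\leq T}\|u(t)-Q\|_{H^m}\lesssim\|u_0-Q\|_{L^2}+\|u_0\|_{\dot B^m_Q}.
\]
The right-hand side is finite and does not depend on $T$. Starting from $u_0$, we can therefore apply Proposition \ref{pr:local} repeatedly with a fixed time step. The pieces join to a solution on $[0,\infty)$ which is regular on every $[0,T]$, since the equation makes their time derivatives match. Letting $T\to\infty$ in \eqref{eq:apriori}, we obtain
\[
\sum_{k\in\Z}2^{k\sigma}\sup_{t\geq0}\|\Delta_ku(t)\|_{L^2}\lesssim\|u_0\|_{\dot B^\sigma_Q}\qquad\text{for all }\sigma\in[\tfrac n2,\sigma_0].
\]
This implies the asserted bound for $t\geq0$. As $u-Q$ is continuous in $L^2$, the case $\sigma=\sigma_0$ and dominated convergence also give $u\in C([0,\infty),B^{\sigma_0}_Q)$.

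For negative times let $R(p_1,p_2,p_3):=(-p_1,p_2,p_3)$. This reflection fixes $Q$ and satisfies $Rp\wedge Rq=-R(p\wedge q)$. If $\tilde u$ is the forward solution with initial value $Ru_0$, then $u(x,t):=R\tilde u(x,-t)$ solves \eqref{eq:main} for $t\leq0$ and has the same properties.
\end{proof}

\appendix
\section{Short time existence}\label{s:shorttime}
\begin{proposition}\label{pr:local}
For every $\Lambda>0$ there is $T=T(\Lambda,n,s)>0$ such that each $u_0:\R^n\to\Sph^2$ with $\|u_0-Q\|_{H^m}\leq\Lambda$ is the initial value of a regular solution on $[0,T]$.
\end{proposition}

We truncate the kernel of $\Ds$, which turns \eqref{eq:main} into an ordinary differential equation. We will use the standard product law (see e.g.\ \cite[Chapter 4]{RS})
\begin{equation}\label{eq:sobolev}
\|fg\|_{H^r}\leq C\|f\|_{H^{r_1}}\|g\|_{H^{r_2}}\qquad\text{if }r\leq\min\{r_1,r_2\}\text{ and }r_1+r_2>\max\{0,r+\tfrac n2\}.
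\end{equation}

\begin{proof}
\textbf{Step 1: approximate solutions.} For $\rho>0$ let $L_\rho f:=-\int_{|y|>\rho}\delta_yf\,d\nu(y)$. The symbol of $L_\rho$ is bounded and lies between $0$ and $|\xi|^{2s}$. Hence the right-hand side of
\[
\partial_tu=-u\wedge L_\rho u,\qquad u(0)=u_0,
\]
is Lipschitz on bounded subsets of $Q+H^m$. So there is a solution $u=u^\rho$, of class $C^1$ in $t$ with values in $Q+H^m$, which exists as long as
\[
\mathcal E:=1+\|u-Q\|_{L^2}^2+\sum_{|\alpha|=m}\|\partial^\alpha u\|_{L^2}^2
\]
stays bounded. Since $u\cdot\partial_tu=0$, we have $|u|=1$.

\textbf{Step 2: uniform estimates.} Call a quantity \emph{controlled} if it is bounded by $C\mathcal E^C$ with $C=C(n,s)$. We show that $\frac d{dt}\mathcal E$ is controlled. Clearly $\partial_tu$ is controlled in $H^{m-2}$, which takes care of $\|u-Q\|_{L^2}^2$. We need three further facts.
\begin{enumerate}
\item[(a)] For $1\leq|\beta|\leq m$, the function $u\cdot\partial^\beta u$ is controlled in $H^{m+1-|\beta|}$. Indeed, differentiating $|u|^2=1$ expresses it through the products $\partial^\gamma u\cdot\partial^{\beta-\gamma}u$ with $0<|\gamma|<|\beta|$, and \eqref{eq:sobolev} applies.
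\item[(b)] For $|\alpha|=m$, the function $u\cdot\partial^\alpha\partial_tu$ is controlled in $H^{-1}$. Indeed, differentiating $u\cdot\partial_tu=0$ expresses it through the products $\partial^{\alpha-\gamma}u\cdot\partial^\gamma\partial_tu$ with $|\gamma|<m$, and \eqref{eq:sobolev} applies with $r_1=|\gamma|$ and $r_2=m-2-|\gamma|$.
\item[(c)] The commutator $L_\rho(uf)-uL_\rho f=fL_\rho u-\int_{|y|>\rho}\delta_yu\,\delta_yf\,d\nu(y)$ has $L^2$-norm $O(\|u\|_{C^2_b}\|f\|_{H^1})$, because $\int\min\{1,|y|^2\}\,d\nu<\infty$.
\end{enumerate}

Fix $|\alpha|=m$ and decompose $\partial^\alpha u=qu+w$, where $q:=u\cdot\partial^\alpha u$ and $w\perp u$. Then
\[
\frac12\frac d{dt}\|\partial^\alpha u\|_{L^2}^2=\int q\,u\cdot\partial^\alpha\partial_tu\,dx-\sum_{\gamma\leq\alpha}\binom\alpha\gamma\int w\cdot\big(\partial^\gamma u\wedge L_\rho\partial^{\alpha-\gamma}u\big)\,dx.
\]
The first integral is controlled by (a) and (b). The terms with $|\gamma|\geq2$ are controlled by \eqref{eq:sobolev} with $r=0$, $r_1=m-|\gamma|$ and $r_2=|\gamma|-2$. If $|\gamma|=1$, then $w\wedge\partial^\gamma u$ is parallel to $u$, so the integrand is at most $|w|\,|\nabla u|\,|u\cdot L_\rho\partial^{\alpha-\gamma}u|$. The last factor is controlled in $L^2$ by (a) and (c).

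It remains to treat $\gamma=0$. The function $u\wedge L_\rho(qu)=u\wedge(L_\rho(qu)-uL_\rho q)$ is controlled in $L^2$, again by (a) and (c). Symmetrizing in $x$ and $x+y$, we find
\[
\int w\cdot(u\wedge L_\rho w)\,dx=\frac12\iint_{|y|>\rho}\det\big(w(x),\delta_yu(x),w(x+y)\big)\,dx\,d\nu(y).
\]
The components of the three columns along $u(x)$ are $0$, $-\frac12|\delta_yu(x)|^2$ and $-\delta_yu(x)\cdot w(x+y)$. The determinant is therefore $O(|\delta_yu(x)|^2|w(x)||w(x+y)|)$, and the integral is $O(\|u\|_{C^1_b}^2\|w\|_{L^2}^2)$.

We have shown $\frac d{dt}\mathcal E\leq C\mathcal E^C$. Thus all $u^\rho$ exist on a common interval $[0,T]$ with $T=T(\Lambda,n,s)$, and $u^\rho-Q$ is bounded there in $H^m$, uniformly in $\rho$.

\textbf{Step 3: convergence.} Both $u^\rho$ and $\partial_tu^\rho$ are uniformly bounded in $C^2_b(\R^n)$. By the Arzel\`a--Ascoli theorem, $u^\rho\to u$ locally uniformly along a sequence $\rho\to0$. The limit satisfies $|u|=1$ and $\sup_t\|u(t)-Q\|_{H^m}<\infty$. Dominated convergence in the formula $L_\rho u^\rho=-\frac12\int_{|y|>\rho}(\delta_yu^\rho+\delta_{-y}u^\rho)\,d\nu(y)$ shows that $L_\rho u^\rho\to\Ds u$ pointwise and boundedly. Therefore
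\[
u(t)=u_0-\int_0^tu\wedge\Ds u\,dt'.
\]
The integrand is bounded in $H^{m-2}$, so $u-Q$ is continuous in $H^{m-2}$ and, by interpolation, in $H^{m-1}$. The integrand is then continuous in $H^{m-3}$, and $u$ is a regular solution.
\end{proof}

\end{document}
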